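\documentclass[aps,prd,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{slashed}
\newcommand{\nn}{\nonumber}
\newcommand{\bn}{\bar n}
\newcommand{\ve}{\varepsilon}
\newcommand{\he}{\hat\varepsilon}
\newcommand{\be}{\bar\varepsilon}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Factorization in $B\to\pi\ell\nu\gamma$ beyond the slow-pion limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Factorization for $B\to\pi\ell\nu\gamma$ with an energetic photon has so far been established only for a slow pion. We extend it to all pion energies, for $m_{\pi\gamma}^2\gtrsim\Lambda m_b$, by deriving two new relations at leading power in $\Lambda/m_b$. At wide $\pi\gamma$ angles the amplitude is fixed by the functions that govern $B\to\pi\ell\nu$ and $B\to\gamma\ell\nu$ and by the pion distribution amplitude. At small angles it factorizes completely into distribution amplitudes and has a strong phase of order one. We compute the kernels at lowest order and show that the two relations join onto each other and onto the slow-pion one. This also determines the soft functions of the slow-pion relation at large pion energy, where chiral perturbation theory does not apply.
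\end{abstract}

\maketitle

\section{Introduction}

The exclusive determination of $|V_{ub}|$ rests on $B\to\pi\ell\nu$ spectra that have been corrected for real photon emission. The correction is usually taken from generators such as PHOTOS~\cite{photos}, which extrapolate the soft-photon amplitude~\cite{Low} for point-like mesons. A photon with energy $E_\gamma\gg\Lambda\sim\Lambda_{\rm QCD}$ resolves the quarks, and a QCD calculation is then needed.

Cirigliano and Pirjol~\cite{CP} gave such a calculation for a slow pion, $E_\pi\sim\Lambda$. Using soft-collinear effective theory (SCET)~\cite{scet}, they factorized the amplitude into hard, jet and soft functions. The soft functions are $B\to\pi$ generalized parton distributions~\cite{FK}, which they evaluated in chiral perturbation theory~\cite{GP}. Their predictions need the cut $E_\pi<0.5$ GeV, while the pion spectrum extends to $2.6$ GeV. The related decay $B\to\gamma\ell\nu$~\cite{radlept} has since been computed to two and three loops~\cite{LiuN,N3LO}. To our knowledge, the restriction on the pion energy has not been lifted.

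We lift it here. Let $E_\gamma\sim m_b$, $\lambda=\Lambda/m_b$ and $s=m_{\pi\gamma}^2$. There are three regions, in which the amplitude has the schematic form
\begin{align}
\text{(S)}\quad& E_\pi\sim\Lambda: & T&=C\,J\otimes S(B\to\pi)\sim\lambda^{-1/2},\nn\\
\text{(J)}\quad& E_\pi\sim m_b,\ s\sim\Lambda m_b: & T&=C\,\phi_+\otimes{\cal J}\otimes\phi_\pi\sim\lambda^{1/2},\label{schem}\\
\text{(H)}\quad& E_\pi\sim m_b,\ s\sim m_b^2: & T&=C^A\zeta+C^B\otimes\zeta_J+\zeta_\gamma\,C^C\otimes\phi_\pi\sim\lambda^{3/2}.\nn
\end{align}
The first line is the result of Ref.~\cite{CP}, and the other two are new. Here $\phi_+$ and $\phi_\pi$ are the $B$ and pion distribution amplitudes, $\zeta$ and $\zeta_J$ describe $B\to\pi\ell\nu$ at large recoil, and $\zeta_\gamma$ describes $B\to\gamma\ell\nu$. The new relations contain no hadronic function specific to $B\to\pi\ell\nu\gamma$. Together the three cover all final states with an energetic photon and $s\gtrsim\Lambda m_b$.

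The method is that developed for heavy-to-light form factors~\cite{BF00,BPS,BF03,LN,Hill}. The three mechanisms of region H have counterparts in the analysis of $B\to V\gamma$ by Becher, Hill and Neubert~\cite{BHN}, which has two back-to-back directions and no lepton pair. The hard graphs for $C^C$ are those of $b\to\pi q\ell\nu$, which B\"oer, Feldmann and van Dyk met in $B\to\pi\pi\ell\nu$~\cite{BFvD}. We know of no earlier treatment of region J.

Section~\ref{sec:def} fixes the notation. The results are stated in Section~\ref{sec:res} and derived in Section~\ref{sec:proof}. Section~\ref{sec:pheno} discusses their consequences and compares them with the point-like amplitude, and Section~\ref{sec:concl} concludes. The Dirac algebra is given in the Appendix.

\section{Amplitude definitions}
\label{sec:def}

We consider $\bar B(p)\to\pi(k)\,\gamma(q)\,\ell^-(p_\ell)\,\bar\nu$ with massless leptons. We use units $m_B=m_b=1$, so that $p=v$, and neglect the mass of an energetic pion. The invariants are
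\begin{equation}
x=2E_\pi,\qquad y=2E_\gamma,\qquad s=2k\cdot q,\qquad W^2=(p-k-q)^2=1-x-y+s .
\end{equation}
Let $\Gamma^\nu=\gamma^\nu(1-\gamma_5)$, and let $\ve$ be the outgoing (complex conjugated) polarization vector of a photon of helicity $h$. The hadronic matrix elements are
\begin{equation}
F^\nu=\langle\pi|\bar u\Gamma^\nu b|\bar B\rangle,\qquad
T_h^\nu=i\ve_\mu\int d^4\xi\,e^{iq\cdot\xi}\langle\pi|{\rm T}\{j^\mu_{\rm em}(\xi),\,\bar u\Gamma^\nu b(0)\}|\bar B\rangle ,
\end{equation}
and the decay amplitude is
\begin{equation}\label{amp}
{\cal A}_h=\frac{eG_FV_{ub}}{\sqrt2}\,\bar u_\ell\left[\slashed T_h+\frac{\slashed\ve(\slashed p_\ell+\slashed q)\slashed F}{2q\cdot p_\ell}\right](1-\gamma_5)v_\nu .
\end{equation}
The Ward identity states that $T\to-F$ for $\ve\to q$. The two vectors $T_\pm$ are equivalent to the eight form factors of Ref.~\cite{CP}.

We choose the gauge $\ve\cdot k=0$ and define
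\begin{equation}
\kappa=p\cdot\ve,\qquad \be=\ve^*,\qquad \he=\ve-\frac{2\kappa}{y}\,q,\qquad 2s|\kappa|^2=xy-s .
\end{equation}
Thus $\he$ is the same polarization in the gauge $\he\cdot p=0$. Formulas are written for $\bar B^0\to\pi^+$, whose spectator has charge $e_q=e_d$. For $B^-\to\pi^0$ one sets $e_q=e_u$ and divides by $\sqrt2$.

For a light-like direction $n$ with $n\cdot v=1$ we write $\bn=2v-n$ and $r=\bn/2$. Also $P_v=(1+\slashed v)/2$, $\bar z=1-z$, and $iD=i\partial+gA$. Let $\chi$ and ${\cal A}_\perp$ be the gauge-invariant SCET$_{\rm I}$ fields. For any Dirac matrix $X$ we define
\begin{align}
\langle\pi|\bar\chi Xh_v|\bar B\rangle&=\zeta\,\Tr[\slashed kXP_v],\label{zdef}\\
\langle\pi|[\bar\chi X_\mu\,g{\cal A}_\perp^\mu]_z\,h_v|\bar B\rangle&=E_\pi\,\zeta_J(z)\,\Tr[\gamma_\perp^\mu\slashed kX_\mu P_v],\label{zJdef}\\
\langle\gamma|\bar\chi Xh_v|\bar B\rangle&=-\frac{ie}{2}\,\zeta_\gamma\,\Tr[\slashed\ve\slashed qXP_v\gamma_5].\label{zgdef}
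\end{align}
In each case $n$ points along the outgoing particle, and $z$ is the momentum fraction of the gluon. We write $\zeta_J=\int_0^1dz\,\zeta_J(z)$.

These are the standard functions of Refs.~\cite{BPS,BF03,Hill,radlept}. At tree level in $\alpha_s(m_b)$,
\begin{equation}\label{Ftree}
F=2\zeta k+2\zeta_J\,[xp-(1-x)k],\qquad f_+=\zeta+(2x-1)\zeta_J,\qquad f_0=x(\zeta+\zeta_J).
\end{equation}
The functions $\zeta_J(z)$ and $\zeta_\gamma$ factorize further. At lowest order,
\begin{equation}\label{zLO}
\zeta_J(z)=\frac{K}{x^2\lambda_B}\frac{\phi_\pi(z)}{z},\qquad
\zeta_\gamma=\frac{e_qf_B}{y\lambda_B},\qquad
K=\frac{\pi\alpha_sC_F}{N_c}f_Bf_\pi,\qquad
\frac1{\lambda_B}=\int_0^\infty\frac{d\omega}{\omega}\phi_+(\omega).
\end{equation}

\section{Results}
\label{sec:res}

{\em Wide angles.} In region H, to all orders in $\alpha_s$ and up to relative corrections $O(\lambda)$,
\begin{equation}\label{factH}
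T_h=C_h^A\,\zeta(E_\pi)+\int_0^1dz\,C^B_h(z)\,\zeta_J(z,E_\pi)+\delta_{h-}\,f_\pi\zeta_\gamma(E_\gamma)\int_0^1dz\,C^C(z)\,\phi_\pi(z).
\end{equation}
The coefficients are four-vectors calculable at the hard scale. The spectator flavor enters only through $\zeta_\gamma$. With each coefficient at its lowest nonvanishing order, and $D=y+z(x-s)>0$,
\begin{equation}\label{TH}
T_h=\frac{2e_b\kappa}{y}F+2e_uU_h+\frac{2e_b}{y}G_h+\delta_{h-}R,
\end{equation}
where
\begin{align}
U_-&=\zeta\,\ve+\int_0^1dz\,\frac{\zeta_J(z)}{\bar z}\Big[(x+z)\ve-z\frac{xy}{s}\he\Big],\label{Um}\\
U_+&=\frac xs\,\zeta_J\,(x\ve-2\kappa k),\\
G_-&=2\kappa\int_0^1dz\,\frac{\zeta_J(z)}{D}\big[(s-xy+zxs)k+xs\kappa\,\be\big],\\
G_+&=(\zeta-\zeta_J)s\,\ve+xy\,\zeta_J\,\he+s\int_0^1dz\,\frac{\zeta_J(z)}{D}\big[2\kappa k-(x-s)\ve\big],\\
R&=\frac{2\pi\alpha_sC_F}{N_c}\frac{f_\pi\zeta_\gamma}{s}\int_0^1dz\,\frac{\phi_\pi(z)}{z}\Big\{y\he+\frac{2\kappa}{D}\big[(y-zs)k-s\kappa\,\be\big]\Big\}.\label{R}
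\end{align}
The term $R$ describes radiation from the spectator. It is power suppressed for a slow pion~\cite{CP}, but is of leading power here.

{\em Small angles.} In region J, to all orders in $\alpha_s$ and up to relative corrections $O(\sqrt\lambda)$, only two of the eight amplitudes survive:
\begin{equation}\label{factJ}
T_h=H_h\,\he_-,\qquad H_h=C_1(x+y)\,f_Bf_\pi\int_0^\infty d\omega\int_0^1dz\,{\cal J}_h(\omega,z)\,\phi_+(\omega)\,\phi_\pi(z).
\end{equation}
Here $\he_-$ is $\he$ for negative helicity, so the lepton pair is left-handed for either photon helicity. The factor $C_1=1+O(\alpha_s)$ is the hard coefficient of $B\to\gamma\ell\nu$, evaluated at the total energy of the $\pi\gamma$ pair. At lowest order ${\cal J}_h=(2\pi\alpha_sC_F/N_c)\,j_h$, with
\begin{align}
j_-&=-\frac{e_u\,y}{\bar zx\,\omega D_0}+\frac{e_q}{\omega D_1}\left[\frac{s-x\omega}{D_0}+\frac{x}{zx+y}\right],\label{jm}\\
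j_+&=\frac{\Phi}{zD_0}\left[-\frac{e_u}{\omega}+\frac{e_q\,x\bar z}{D_1}\right],\label{jp}\\
D_0&=s-(x+y)\omega+i0,\qquad D_1=zs-(zx+y)\omega+i0 .
\end{align}
The factor $\Phi=2y(\he_+\cdot k)^2/(xs)$ is an azimuthal phase. Both denominators vanish inside the integration region, so $H_\pm$ are complex already at lowest order.

{\em Connection with slow pions.} Let $n=q/E_\gamma$ and $\eta=n\cdot k=s/y$. The soft functions of Ref.~\cite{CP} can be defined by
\begin{equation}\label{Sdef}
\int\frac{dt}{4\pi}e^{i\omega t}\langle\pi|\bar u(tn)[tn,0]\,\slashed\ve\slashed n\Gamma^\nu h_v(0)|\bar B\rangle=4\delta_{h-}\big[S_1\he^\nu+S_2\,(\he\cdot k)\,n^\nu\big],
\end{equation}
where $[tn,0]$ is a Wilson line. With tree-level hard and jet functions, their relation reads
\begin{equation}\label{TS}
T_h=4e_u\delta_{h-}\int\frac{d\omega}{\omega-i0}\big[S_1\he+S_2\,(\he\cdot k)\,n\big].
\end{equation}
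We compute $S_{1,2}$ for $E_\pi\gg\Lambda$ at lowest order. Define
\begin{equation}\label{Delta}
\Delta(\omega;z,\omega')=\delta(\omega+\eta-\omega')+\eta\,\frac{\delta(\omega+\eta-\omega')-\delta(\omega+\bar z\eta)}{z\eta-\omega'} .
\end{equation}
At wide angles, $\eta\sim E_\pi$, we find
\begin{equation}\label{Swide}
S_2=\frac12\Big[\zeta\,\delta(\omega+\eta)-\int dz\,\zeta_J(z)\Delta(\omega;z,0)\Big],\qquad
S_1=-\eta S_2-E_\pi\int dz\,\zeta_J(z)\Delta(\omega;z,0).
\end{equation}
At small angles, $\eta\sim\Lambda$, the $S_2$ term in Eq.~(\ref{TS}) is power suppressed, and
\begin{equation}\label{Snarrow}
S_1=-E_\pi\int dz\,\zeta_J(z)\int_0^\infty d\omega'\,\frac{\lambda_B\phi_+(\omega')}{\omega'}\,\Delta(\omega;z,\omega').
\end{equation}
With these functions, Eq.~(\ref{TS}) coincides with the limit $E_\pi\ll m_b$ of Eqs.~(\ref{TH}) and (\ref{factJ}), respectively. The two new relations also agree with each other for $\Lambda m_b\ll s\ll m_b^2$.

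The chiral result of Ref.~\cite{CP} is proportional to $\phi_+(\omega)$. In the orientation of Eq.~(\ref{Sdef}) it lies at $\omega>0$, where the quark that radiates the photon is spacelike. Equation~(\ref{Swide}) lies entirely in the timelike range $-\eta\le\omega\le0$, which the lowest chiral order does not see. It gives an amplitude that scales as $1/E_\pi^2$, whereas the chiral expression tends to a constant.

\section{Factorization proof}
\label{sec:proof}

We match QCD onto SCET$_{\rm I}$ at the scale $m_b$, and onto SCET$_{\rm II}$ at the scale $\sqrt{\Lambda m_b}$. We make the usual assumption of such proofs~\cite{BF03,BHN}: the hard, hard-collinear, collinear and soft modes, together with the endpoint overlap of the last two, exhaust the relevant regions. Our all-order statements are meant in this sense. We work to first order in $e$, with exact isospin and with massless light quarks in the kernels.

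\subsection{Power counting}

We recast the counting of Refs.~\cite{BF03,BHN} in a form that applies to any number of directions. A SCET$_{\rm I}$ operator consists of $h_v$, further soft fields of total dimension $d_0$, and one string of hard-collinear building blocks for each direction $n$. Let $N$ be the number of factors $\chi$, ${\cal A}_\perp$ (gluon or photon) and $\partial_\perp$ in a string, with each $n\cdot D$ counted twice.

Each string matches onto the SCET$_{\rm II}$ objects of Table~\ref{tab}, dressed by Wilson lines. The matching preserves the mass dimension and the weight under the boost $n\to\alpha n$, $\bn\to\bn/\alpha$. It therefore preserves their sum $\tau$, which equals $N$ for the string.

\begin{table}[h]
\caption{\label{tab}Collinear ($c$) and soft ($s$) building blocks. Each scales as $\lambda^P$, and $\sigma=2P-\tau$. The soft quark components $q_+$ and $q_-$ are those selected by $\slashed n$ and $\slashed\bn$.}
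\begin{ruledtabular}
\begin{tabular}{c|cccccccc}
 & $\bn\cdot\partial_c$ & $n\cdot\partial_s$ & $\chi_c,\ {\cal A}_{c\perp},\ \partial_{c\perp}$ & $n\cdot D_c$ & $q_+$ & $q_-$ & ${\cal A}_{s\perp},\ \partial_{s\perp}$ & $\bn\cdot D_s$\\
\hline
$\tau$ & 0 & 2 & 1 & 2 & 2 & 1 & 1 & 0\\
$P$ & 0 & 1 & 1 & 2 & 3/2 & 3/2 & 1 & 1\\
$\sigma$ & 0 & 0 & 1 & 2 & 1 & 2 & 1 & 2
\end{tabular}
\end{ruledtabular}
\end{table}

Only the first two objects can occur with negative powers, and both have $\sigma=0$. Summing $P=(\tau+\sigma)/2$ over all objects shows that a string scales as $\lambda^{\nu/2}$, where
\begin{equation}
\nu=N+\sum\sigma
\end{equation}
and every term is nonnegative. The scaling of $h_v$ cancels that of $|\bar B\rangle$, and the pion and photon states give $\lambda^{-1}$ each. Up to logarithms, therefore,
\begin{equation}\label{count}
T\sim\lambda^{\,d_0+\frac12\sum_i\nu_i-2}.
\end{equation}
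Three rules restrict the $\nu_i$.
\begin{enumerate}
\item The pion needs a collinear quark and antiquark, which contribute $2$ to $\sum\sigma$. The photon contributes at least $1$.
\item The spectator must be annihilated, so the total number of soft light-quark fields is odd.
\item Suppose a string has no external transverse momentum of order $\sqrt\lambda$. Then $\nu$ has the parity of the number of soft quark fields it produces. This holds because $\sum\tau=N$, and $\sigma-\tau$ is odd only for $q_\pm$.
\end{enumerate}

\subsection{Wide angles}

There are two strings, one along the pion and one along the photon. We call a string even or odd according to the parity of $\nu$.

An even pion string has $\nu_\pi\ge4$. At $\nu_\pi=4$ it has $N\le2$ and produces no soft quarks, so it must carry the isospin of the pion. This excludes gluonic strings and leaves only $\bar\chi\chi$. An odd pion string has $\nu_\pi\ge5$. Equality requires $N\le2$, so the string is $\bar\chi$, $\bar\chi{\cal A}_\perp$ or $\partial_\perp\bar\chi$. The last is a total derivative, and drops out because $k_\perp=0$.

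An even photon string has $\nu_\gamma\ge2$, with equality only for the photon field itself. An odd one has $\nu_\gamma\ge3$, with equality only for a single quark field.

Now apply Eq.~(\ref{count}) and rule 2. If the pion string is odd, the exponent is at least $(5+2)/2-2=3/2$. If the photon string is odd, it is at least $(4+3)/2-2=3/2$. If neither is odd, then $d_0\ge3/2$ and the exponent is at least $5/2$. In all cases the exponent is a half-odd integer, so corrections come in whole powers of $\lambda$. The complete list of leading operators is
\begin{equation}\label{ops}
O^A=(\bar\chi_\pi Xh_v)\,{\cal A}^{\rm em}_\perp,\qquad
O^B=(\bar\chi_\pi X_\mu\,g{\cal A}^\mu_{\pi\perp}h_v)\,{\cal A}^{\rm em}_\perp,\qquad
O^C=(\bar\chi_\pi X'\chi_\pi)(\bar\chi_\gamma Xh_v).
\end{equation}

In $O^A$ and $O^B$ the photon field decouples. The remaining matrix elements are Eqs.~(\ref{zdef}) and (\ref{zJdef}).

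In $O^C$ the pion string produces no soft fields, and its matrix element selects a color singlet. Its soft Wilson lines therefore cancel. The matrix element is the product of $f_\pi\phi_\pi$ and Eq.~(\ref{zgdef}).

The chirality of $\bar\chi_\gamma$ is also fixed. The two quarks in the pion cannot be the ends of one fermion line, since that would make an isosinglet. Hence the left-handed $u$ quark from the weak vertex enters the pion. The leading-twist pion operator transfers this chirality to the other line, which ends in $\bar\chi_\gamma$. For a left-handed $\bar\chi_\gamma$, Eq.~(\ref{zgdef}) contains $P_R\slashed\ve\slashed q$, which vanishes for $h=+$. This gives the factor $\delta_{h-}$ in Eq.~(\ref{factH}).

For convergence we use the criterion of Refs.~\cite{BF03,BHN}. The full amplitude is finite, so an endpoint divergence must cancel against an operator of the same power in which the endpoint parton belongs to another sector. A parton that leaves the pion string of $O^B$ or $O^C$ becomes a soft field at the hard vertex, or joins the photon string. None of the resulting operators is in the list (\ref{ops}), so the $z$ integrals converge. The convolutions inside $\zeta_J(z)$ and $\zeta_\gamma$ converge by Refs.~\cite{BF03,radlept}. The form factor $\zeta$ is left unfactorized. This establishes Eq.~(\ref{factH}).

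\subsection{Small angles}

For $s\sim\lambda$ the total momentum $k+q$ is hard-collinear, and there is a single string. We take $n$ along the photon. The pion then has $k_\perp\sim\sqrt\lambda$, which carries $\tau=1$ and $\sigma=0$. The kernel can depend on it arbitrarily, and rule 3 does not apply.

Rule 1 gives $\nu\ge4$. By rule 2, either the string produces a soft quark and $\nu\ge5$, or $d_0\ge3/2$. Hence $T\lesssim\lambda^{1/2}$, and equality requires
\begin{equation}
N=1,\qquad d_0=0,\qquad\text{SCET$_{\rm II}$ fields }\ \bar\chi_c\chi_c\,{\cal A}^{\rm em}_\perp\,\bar q_+\ \text{ and no others.}
\end{equation}
The SCET$_{\rm I}$ operator is thus the leading heavy-to-light current,
\begin{equation}\label{current}
C_1\,\bar\chi\gamma_\perp^\nu P_Lh_v+(C_vv^\nu+C_nn^\nu)\,\bar\chi P_Rh_v .
\end{equation}

The collinear quark pair is a color singlet and decouples from soft gluons. It gives $f_\pi\phi_\pi$. The pion operator and all vertices conserve chirality, so the soft operator follows from Eq.~(\ref{current}) by the replacement $\bar\chi\to\bar q\,\gamma_\perp^\alpha\slashed n$. The index $\alpha$ is carried by $\he$ or $k_\perp$.

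The second term of Eq.~(\ref{current}) then has a vanishing $B\to$ vacuum matrix element, by rotational invariance about the photon axis. The first term gives $f_B\phi_+(\omega)(g_\perp+i\epsilon_\perp)^{\alpha\nu}$, which projects onto $\he_-^\nu$. There is no other leading operator against which an endpoint divergence could cancel. This establishes Eq.~(\ref{factJ}).

\subsection{Kernels}

Write $S(P)=1/\slashed P$ and $S_b(P)=1/(\slashed P-1)$. Each gauge boson vertex together with one quark propagator gives a factor $-1$. The coefficient of $O^A$ is
\begin{equation}\label{XA}
X=-e_u\,\slashed\ve S(k+q)\Gamma-e_b\,\Gamma S_b(p-q)\slashed\ve .
\end{equation}
The coefficient of $O^B$ follows from $b\to u(\bar zk)\,g(zk)\,\gamma\,W^*$ with a transverse gluon. It is the sum of six graphs:
\begin{align}
u_1&:\ e_u\,\gamma_\mu S_0\,\slashed\ve S(k+q)\Gamma, & b_1&:\ e_b\,\gamma_\mu S_0\,\Gamma S_b(p-q)\slashed\ve,\nn\\
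u_2&:\ e_u\,\slashed\ve S(\bar zk+q)\gamma_\mu S(k+q)\Gamma, & b_2&:\ e_b\,\Gamma S_b(p-q-zk)\gamma_\mu S_b(p-q)\slashed\ve,\label{XB}\\
u_3&:\ e_u\,\slashed\ve S(\bar zk+q)\Gamma S_b(p-zk)\gamma_\mu, & b_3&:\ e_b\,\Gamma S_b(p-q-zk)\slashed\ve S_b(p-zk)\gamma_\mu.\nn
\end{align}
Here $S_0=\slashed\bn/(2\bn\cdot k)$ is the part of the collinear propagator that has no pole. The pole part belongs to the matrix element of $O^A$.

The same rules applied to the nonradiative current give $X_\mu=-\gamma_\mu S_0\Gamma-\Gamma S_b(p-zk)\gamma_\mu$. This reproduces Eq.~(\ref{Ftree}), in agreement with Ref.~\cite{Hill}. For $\ve\to q$, Eqs.~(\ref{XA}) and (\ref{XB}) sum to $-(e_u-e_b)F=-F$, as the Ward identity requires.

In the remaining graphs a gluon of momentum $P_g$ joins a current line $\bar uX_\mu b$ to a spectator line $\bar qY^\mu q$. The spectator has momentum $l=\omega r$, and the antiquark in the pion has momentum $zk$. The meson projectors are $-\frac i2f_B\phi_+P_v\slashed r\gamma_5$ and $\frac i4f_\pi\phi_\pi\slashed k\gamma_5$. Including the color factor $C_F/N_c$ and the sign from reordering the fermions, such a graph equals
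\begin{equation}\label{master}
-\frac K2\int d\omega\,dz\,\phi_+(\omega)\phi_\pi(z)\,\frac{\Tr[X_\mu P_v\slashed rY^\mu\slashed k]}{P_g^2}.
\end{equation}
For $Y^\mu=\gamma_\perp^\mu$ and $P_g^2=-zx\omega$ this gives $\zeta_J(z)$ of Eq.~(\ref{zLO}), which fixes all relative signs.

The term $R$ follows from
\begin{equation}\label{XC}
Y^\mu=\frac{e_q\,\slashed\ve\slashed q\gamma^\mu}{y\omega},\qquad X_\mu=-\gamma_\mu S(k+q)\Gamma-\Gamma S_b(p-q-zk)\gamma_\mu,\qquad P_g^2=zs .
\end{equation}

In region J we use the gauge $\he$, in which the $b$ quark does not radiate at leading power. The change of gauge shifts $T$ only by $O(\kappa F)=O(\lambda)$. Write $X_\mu=\tilde X_\mu(\slashed\bn\slashed n/4)\Gamma$ and $P=k+q-l$, so that $P^2=D_0$. Radiation from the $u$ quark has $Y^\mu=\gamma^\mu$, $P_g^2=-zx\omega$ and
\begin{equation}\label{XJu}
\tilde X_\mu=e_u\big[\gamma_\mu S(k-l)\slashed\he+\slashed\he S(\bar zk+q)\gamma_\mu\big]S(P).
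\end{equation}
The graph with the gluon attached to the Wilson line vanishes here, because $\slashed r^2=0$. Radiation from the spectator line has $P_g^2=D_1$ and
\begin{equation}\label{XJs}
Y^\mu=-e_q\big[\slashed\he S(q-l)\gamma^\mu+\gamma^\mu S(-zk-q)\slashed\he\big],\qquad
\tilde X_\mu=-\gamma_\mu S(P)+\frac{2r_\mu}{zx+y}.
\end{equation}

The traces are evaluated in the Appendix. They give Eqs.~(\ref{Um})--(\ref{R}), (\ref{jm}) and (\ref{jp}). All integrals converge for the standard endpoint behavior $\phi_\pi\sim z\bar z$ and $\phi_+\sim\omega$. The poles from $D_0$ and $D_1$ lie on the same side of the $\omega$ contour, so it is not pinched.

\subsection{Soft functions and overlap of the regions}

We now evaluate Eq.~(\ref{Sdef}) directly for $E_\pi\gg\Lambda$. The calculation is in the heavy-quark effective theory and does not use the kernels above, so it also tests them. Let $X=\slashed\ve\slashed n\Gamma/2$.

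If the field $\bar u(tn)$ creates all the collinear partons, the Fourier integral gives $\delta(\omega+\eta-\omega')$, where $\omega'=n\cdot l$. If instead the gluon comes from the Wilson line, the integral along the line gives
\begin{equation}\label{Wline}
g\,n\cdot A\;\frac{\delta(\omega+\eta-\omega')-\delta(\omega+\bar z\eta)}{z\eta-\omega'} .
\end{equation}
Emission from $h_v$ vanishes for a transverse gluon at wide angles, and is suppressed by $\eta/E_\pi$ at small angles.

At wide angles $\omega'$ is negligible. The $\zeta$ term has the coefficient $\Tr[\slashed kXP_v]=-2\eta\,\ve\,\delta_{h-}$. The $S_0$ term and the Wilson line term have coefficients
\begin{equation}
\Tr[\slashed k\slashed vXP_v]=\frac{E_\pi}{\eta}\Tr[\slashed n_\perp\slashed kXP_v]=(2\eta\,\ve-4E_\pi\he)\,\delta_{h-},
\end{equation}
where $\perp$ refers to the pion direction. The two therefore combine into $\Delta$. Using $\eta\,\ve=\eta\,\he-(\he\cdot k)n$ gives Eq.~(\ref{Swide}). At small angles the two graphs follow from Eq.~(\ref{master}), as shown in the Appendix, and give Eq.~(\ref{Snarrow}).

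The convolution with the jet function is
\begin{equation}
\int d\omega\,\frac{\Delta(\omega;z,\omega')}{\omega-i0}=\frac{z}{\bar z\,(\eta-\omega'+i0)} .
\end{equation}
Equation~(\ref{TS}) then becomes
\begin{align}
T_-&=2e_u\Big[\zeta\,\ve+\Big(\ve-\frac{x}{\eta}\he\Big)\int dz\,\frac z{\bar z}\zeta_J(z)\Big]&&(\eta\sim E_\pi),\label{SH}\\
T_-&=-\frac{2Ke_u}{x}\,\he\int dz\,\frac{\phi_\pi(z)}{\bar z}\int d\omega'\frac{\phi_+(\omega')}{\omega'(\eta-\omega'+i0)}&&(\eta\sim\Lambda).\label{SJ}
\end{align}
For $x,s\to0$ at fixed $x/s$, all terms of Eq.~(\ref{TH}) other than $U_-$ are of relative order $x$, and $2e_uU_-$ tends to Eq.~(\ref{SH}). For $x\ll y$ at fixed $\eta$, only the first term of $j_-$ survives, and it gives Eq.~(\ref{SJ}).

Finally, let $s\to0$ in Eq.~(\ref{TH}) at fixed $x$ and $y$. Up to $O(\sqrt s)$ one has $x\ve-2\kappa k=-x\Phi\,\he_-$ for $h=+$, and $2\kappa(yk-s\kappa\be)=xy\,\he_-$ for $h=-$. The leading terms are then
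\begin{equation}\label{JH}
T_h^{JH}=\frac{2K\he_-}{s\lambda_B}\int dz\,\phi_\pi(z)\times
\begin{cases}-\dfrac{e_uy}{\bar zx}+\dfrac{e_q}{z}\Big(1+\dfrac{x}{zx+y}\Big),&h=-,\\[2ex]-\dfrac{e_u\Phi}{z},&h=+.\end{cases}
\end{equation}
Equations~(\ref{jm}) and (\ref{jp}) give the same expression for $s\gg\omega$. The three relations therefore agree in all pairwise overlaps.

\section{Phenomenology}
\label{sec:pheno}

\subsection{Factorization results}

For an energetic pion, the combination
\begin{equation}\label{comp}
T=T^H+T^J-T^{JH}
\end{equation}
of Eqs.~(\ref{TH}), (\ref{factJ}) and (\ref{JH}) is correct at leading power for all $s\gtrsim\Lambda m_b$. Equation~(\ref{Ftree}) expresses $\zeta$ and $\zeta_J$ through the nonradiative form factors $f_+$ and $f_0$. At lowest order the only other inputs are $f_B\phi_+$ and $f_\pi\phi_\pi$.

{\em Isospin.} In region H the spectator flavor enters only through the last term of Eq.~(\ref{factH}). Since $F$ also respects isospin, the complete amplitudes for right-handed photons obey
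\begin{equation}\label{iso}
{\cal A}_+(\bar B^0\to\pi^+\ell^-\bar\nu\gamma)=\sqrt2\,{\cal A}_+(B^-\to\pi^0\ell^-\bar\nu\gamma)
\end{equation}
at leading power and to all orders in $\alpha_s$. For left-handed photons, the difference between the corresponding vectors $T_-$ is $R$ with $e_q\to e_d-e_u=-1$. It is proportional to $f_B/\lambda_B$ and does not involve the $B\to\pi$ form factors.

{\em Spectrum at small angles.} In region J, radiation from the lepton is power suppressed unless the photon is collinear with it. The lepton phase-space integral gives $(W^\mu W^\nu-W^2g^{\mu\nu})/(3\pi)$, where $W=p-k-q$. The rate is then
\begin{equation}
\frac{d\Gamma}{dE_\pi\,dE_\gamma\,ds}=\frac{\alpha G_F^2|V_{ub}|^2}{192\pi^4m_B}\,W^2\big(|H_-|^2+|H_+|^2\big).
\end{equation}

Let $\langle z^{-1}\rangle=\int dz\,\phi_\pi(z)/z$ and $\omega_0=s/[2(E_\pi+E_\gamma)]$. The terms that describe radiation from the $u$ quark of the weak vertex are
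\begin{equation}
(H_-,H_+)=-\frac{2Ke_u\langle z^{-1}\rangle}{s}\Big(\frac{E_\gamma}{E_\pi},\ \Phi\Big){\cal L}(\omega_0),\qquad
{\cal L}(\omega_0)=\frac1{\lambda_B}+\int_0^\infty d\omega\,\frac{\phi_+(\omega)}{\omega_0-\omega+i0}.
\end{equation}
They are isolated by the combination $[2T(\bar B^0)+\sqrt2\,T(B^-)]/3$, in which the spectator charge cancels. Since
\begin{equation}
{\rm Im}\,{\cal L}(\omega_0)=-\pi\phi_+(\omega_0),
\end{equation}
the $\pi\gamma$ mass scans the $B$ distribution amplitude point by point. Moments of this type are familiar from timelike photons in $B\to V\ell^+\ell^-$~\cite{BFS}. Here one appears with a real photon.

For the model $\phi_+=\omega e^{-\omega/\lambda_B}/\lambda_B^2$~\cite{GN}, one has ${\cal L}=\lambda_B^{-1}te^{-t}[{\rm Ei}(t)-i\pi]$ with $t=\omega_0/\lambda_B$. Its phase is $-59^\circ$ at $t=1$ and $-32^\circ$ at $t=2$. For $\lambda_B=350$ MeV and $E_\pi+E_\gamma=2.5$ GeV, these points are $s=1.75$ and $3.5$ GeV$^2$. The phase is observable through interference with the real terms in Eqs.~(\ref{amp}) and (\ref{comp}).

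{\em Accuracy.} Excited vector mesons populate this range of $s$, so the prediction should be compared with data averaged over $s$.

A second limitation concerns the relative size of the terms. For $\alpha_s=0.4$, $f_B=190$ MeV, $f_\pi=130$ MeV, $\lambda_B=350$ MeV and $\langle z^{-1}\rangle=3$, Eq.~(\ref{zLO}) gives $\zeta_J\simeq0.02$ at $x=1$. This is about a tenth of $f_+$. For such inputs the formally subleading $\zeta$ term is important in region J, and Eq.~(\ref{comp}) should be used instead of Eq.~(\ref{factJ}) alone. In region H, the one-loop correction to $C^A$, which we have not computed, can then be as large as the $\zeta_J$ and $R$ terms.

\subsection{Comparison with the point-like amplitude}

The comparison is simplest when the pion and photon are back to back, so that $\kappa=0$ and $s=xy$. Keeping only $\zeta$, Eq.~(\ref{TH}) gives
\begin{equation}
T_-=2e_u\,\zeta\,\ve,\qquad T_+=2e_b\,x\,\zeta\,\ve
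\end{equation}
for $\bar B^0$, and the same divided by $\sqrt2$ for $B^-$.

In the same approximation, Low's amplitude as given in Ref.~\cite{CP} has $T^{\rm Low}_\pm=2\zeta\ve$ for $\bar B^0$ and $T^{\rm Low}_\pm=0$ for $B^-$. The lepton term in Eq.~(\ref{amp}) is common to both descriptions. For the neutral mode,
\begin{equation}
\frac{T_-}{T_-^{\rm Low}}=\frac23,\qquad\frac{T_+}{T_+^{\rm Low}}=-\frac{2E_\pi}{3m_B}.
\end{equation}
The point-like hadronic amplitude thus has the wrong size for one helicity and the wrong sign for the other. It also violates Eq.~(\ref{iso}). These differences are of order one and persist for $m_b\to\infty$.

\section{Conclusions}
\label{sec:concl}

We have extended factorization for $B\to\pi\ell\nu\gamma$ from slow pions to all pion energies, for an energetic photon and $m^2_{\pi\gamma}\gtrsim\Lambda m_b$. The two new relations, Eqs.~(\ref{factH}) and (\ref{factJ}), contain only hadronic functions that already occur in simpler decays. They imply an isospin relation for right-handed photons at wide angles and a calculable strong phase at small angles. Both join onto the relation of Cirigliano and Pirjol, whose soft functions we have obtained at large pion energy.

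The form of the relations holds to all orders in $\alpha_s$ under the standard assumptions of SCET, while the kernels are given at lowest order. The resonance region $m_{\pi\gamma}\sim\Lambda$, the loop corrections to the kernels and the power corrections remain open. Equation~(\ref{comp}) can serve as a QCD-based amplitude for hard photon emission in simulations of $B\to\pi\ell\nu$.

\appendix
\section{Evaluation of the traces}

We use the spinor conventions $\langle ij\rangle[ji]=2k_i\cdot k_j$ and $P_L|k]=|k]$. For a null reference vector $a$,
\begin{equation}\label{pol}
\slashed\ve_+=\sqrt2\,\frac{|q]\langle a|+|a\rangle[q|}{\langle aq\rangle},\qquad
\slashed\ve_-=\sqrt2\,\frac{|q\rangle[a|+|a]\langle q|}{[qa]} .
\end{equation}
The choice $a=k$ gives $\ve$. The choice $a=r$, with $n$ along the photon, gives $\he$.

For an odd string $Z$ of Dirac matrices, define a vector $V[Z]$ by $\Tr[Z\Gamma^\nu]=4V^\nu[Z]$. Equivalently, $P_LZ=P_L\slashed V$. Slashes are omitted inside $V$, and $\delta_\pm=\delta_{h\pm}$.

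\subsection{Wide angles}

Equation~(\ref{pol}) gives
\begin{align}
V[k\ve q]&=-s\,\ve\,\delta_-, & V[p\ve q]&=-y\,\he\,\delta_-, & V[k\ve p]&=(2\kappa k-x\ve)\,\delta_-,\nn\\
V[q\ve k]&=-s\,\ve\,\delta_+, & V[q\ve p]&=-y\,\he\,\delta_+, & V[p\ve k]&=(2\kappa k-x\ve)\,\delta_+,\label{ids}\\
V[qpk]&=s\,(p\cdot\ve_-)\,\ve_+ . &&&&\nn
\end{align}
Longer strings reduce to these by anticommutation.

Inserting Eq.~(\ref{XA}) into Eq.~(\ref{zdef}) gives
\begin{equation}
\zeta\Big[2e_u\,\ve\,\delta_-+\frac{2e_b}{y}\,(2\kappa k+s\,\ve\,\delta_+)\Big].
\end{equation}

For the graphs (\ref{XB}) we use $S_b(p-zk)\gamma^\perp_\mu P_v=\slashed k\gamma^\perp_\mu P_v/x$ and $\slashed k\gamma^\perp_\mu P_v\gamma_\perp^\mu\slashed k=-x\slashed k$. The other contractions follow from $g_\perp^{\mu\nu}=g^{\mu\nu}-(n^\mu\bn^\nu+\bn^\mu n^\nu)/2$, with $n$ along the pion. The coefficients of $\zeta_J(z)$ are
\begin{align}
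u_1&=-\frac{2e_u}{s}V[(xp-k)\ve(k+q)]=2e_u\Big[\Big(\frac{xy}{s}\he-\ve\Big)\delta_-+\frac xs(x\ve-2\kappa k)\delta_+\Big],\nn\\
u_2&=\frac{2e_u}{\bar zs}V[x\,p\ve q-k\ve q]=\frac{2e_u}{\bar z}\Big(\ve-\frac{xy}{s}\he\Big)\delta_-,\nn\\
u_3&=-\frac{2e_ux}{\bar zs}V[k\ve q]=\frac{2e_ux}{\bar z}\,\ve\,\delta_-,\nn\\
b_1&=\frac{2e_b}{y}V[(2\kappa-q\ve)(xp-k)]=\frac{2e_b}{y}\big[2\kappa(xp-k)+(xy\he-s\ve)\delta_+\big],\nn\\
b_2&=\frac{2e_b}{yD}V\big[2x\kappa k+kq\ve pk+(p-q-zk)(x\,p\ve qk-2x\kappa\,pk-s\,k\ve)\big]\nn\\
&=\frac{2e_b}{yD}\Big\{2\kappa\big[(s+zx^2)k+xs\kappa\be\big]\delta_-+\big[(x-s)(xy-s)\ve+2\kappa\big(s+zx(x-s)\big)k\big]\delta_+\Big\},\nn\\
b_3&=\frac{2e_bx}{D}V[(p-q)\ve k]=\frac{2e_bx}{D}\big[2\kappa k-(x-s)\ve\big]\delta_+ .
\end{align}
Adding these and separating the term $2e_b\kappa F/y$ gives $U_\pm$ and $G_\pm$.

For Eq.~(\ref{XC}), the trace in Eq.~(\ref{master}) is $-4e_q/(y\omega)$ times
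\begin{equation}
-V[p\ve q]+\frac1DV[(p-zk)q\ve pk]=\Big\{y\he+\frac{2\kappa}{D}\big[(y-zs)k-s\kappa\be\big]\Big\}\delta_- .
\end{equation}
This gives $R$.

\subsection{Small angles}

Here $\langle r|\slashed k|r]=x$, $\langle r|\slashed q|r]=y$ and $\slashed P|r\rangle=(\slashed k+\slashed q)|r\rangle$. For any even string $M$, the vector $V[rMrn]$ is proportional to $\langle r|M|r\rangle\,\he_-$. The constant follows from the case $M=\slashed\he_-\slashed q$ and Eq.~(\ref{ids}). Equation~(\ref{master}) then becomes
\begin{equation}\label{jdef}
2K\he_-\int d\omega\,dz\,\phi_+\phi_\pi\,j,\qquad
j=\frac{y}{2\sqrt2\,\langle rq\rangle^2}\,\frac{\langle r|Y^\mu|k]\,\langle k|\tilde X_\mu|r\rangle}{P_g^2}.
\end{equation}
We need the Fierz identity $\langle a|\gamma^\mu|b]\langle c|\gamma_\mu|d]=2\langle ac\rangle[db]$ and the relation $\langle kr\rangle^2[qk]^2=\langle rq\rangle^2\,xs\,\Phi/y$.

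The two terms of Eq.~(\ref{XJu}), followed by the two terms of $Y^\mu$ in Eq.~(\ref{XJs}), contribute
\begin{align}
h=-:&\quad\frac{e_u(x+y)}{zx\omega D_0},\qquad-\frac{e_u(\bar zx+y)}{z\bar zx\omega D_0},\qquad\frac{e_q}{\omega D_1}\Big(\frac s{D_0}+\frac x{zx+y}\Big),\qquad-\frac{e_qx}{D_0D_1};\nn\\
h=+:&\quad0,\qquad-\frac{e_u\Phi}{z\omega D_0},\qquad0,\qquad\frac{e_qx\bar z\,\Phi}{zD_0D_1}.
\end{align}
The sums are Eqs.~(\ref{jm}) and (\ref{jp}).

As a check, at $D_0=0$ one has $D_1=-\bar zy\omega$, and the residues of both $j_\pm$ are proportional to $e_uy+e_qx$. This is the charge dependence required by the eikonal form of the on-shell amplitude for four quarks and a photon~\cite{MP}.

For the soft function (\ref{Sdef}), take $Y^\mu=\gamma^\mu$ and $P_g^2=-zx\omega'$ in Eq.~(\ref{jdef}). The quark graph has $\tilde X_\mu=-\gamma_\mu S(k-l)\slashed\he\slashed q/y$. The Wilson line graph has $\tilde X_\mu=n_\mu\slashed\he\slashed q/y$, multiplied by the ratio in Eq.~(\ref{Wline}). For $h=-$ their spinor products are $2\sqrt2\langle rq\rangle^2/y$ and $2\sqrt2\,\eta\langle rq\rangle^2/y$. Hence $j=-\Delta(\omega;z,\omega')/(zx\omega')$, which is Eq.~(\ref{Snarrow}).

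\end{document}
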